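\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Amitsur--Levitzki theorems for exceptional Lie algebras]{Amitsur--Levitzki theorems for the exceptional Lie algebras via equivariant forms}
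\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least degree of a standard identity in every minuscule or quasi-minuscule representation of a complex simple Lie algebra. For the smallest representations of $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ the degrees are $12$, $32$, $34$, $56$ and $116$. By a theorem of Kostant, the least degree in any irreducible representation is at most twice the nilpotency index of a principal nilpotent element. We show that this bound is attained, among non-trivial representations, exactly by the minuscule ones. The proofs of these results are independent of the type, and rest on a formula that computes top-degree elements of the exterior algebra on a Cartan subalgebra. We also find all standard polynomials that preserve an exceptional Lie algebra in its smallest representation, which answers a question of Lebedev and Leites.
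\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation from matrix algebras.}
The standard polynomial of degree $m$ is
\begin{equation}\label{eq:standard}
s_m(X_1,\ldots,X_m):=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(m)}.
\end{equation}
Amitsur and Levitzki \cite{AL} proved that $s_m$ vanishes on $n\times n$ matrices if and only if $m\geq2n$. Kostant \cite{Ko58} related this theorem to the cohomology of Lie groups, and found that $s_{2n-2}$ already vanishes on skew-symmetric matrices when $n$ is even. The same identity holds for odd $n$, and the degree $2n-2$ is best possible. This was shown by different methods in the work of Rowen \cite{Rowen} and Hutchinson \cite{Hut}.

Both results concern a Lie algebra in a particular representation. Let $\fg$ be a complex simple Lie algebra, and let $\pi:\fg\to\End V$ be a non-trivial finite-dimensional irreducible representation. We study the integer
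\begin{equation}\label{eq:d-def}
d(V):=\min\bigl\{m: s_m(\pi(x_1),\ldots,\pi(x_m))=0\text{ for all }x_1,\ldots,x_m\in\fg\bigr\}.
\end{equation}

\subsection{Classical theory.}
Fix a Cartan subalgebra $\fh$ and a set $\Phi^+$ of positive roots. Write $V=V_\lambda$, where $\lambda\neq0$ is the highest weight, and put
\begin{equation}\label{eq:tau-def}
\tau(\lambda):=\sum_{\alpha\in\Phi^+}\langle\lambda,\alpha^\vee\rangle.
\end{equation}
If $e$ is a principal nilpotent element, then $\tau(\lambda)$ is the largest $k$ for which $\pi(e)^k\neq0$. Kostant obtained the following general upper bound in 1981.

\begin{theorem}[Kostant \cite{Ko81}]\label{thm:kostant}
For every non-zero dominant weight $\lambda$, we have $d(V_\lambda)\leq2\tau(\lambda)+2$.
\end{theorem}

This gives the correct degree for the defining representations of $\mathfrak{sl}_n$ and $\mathfrak{so}_{2n}$. For $\mathfrak{so}_{2n+1}$ it gives $4n+2$, whereas the correct degree is $4n$. It is therefore natural to ask when the bound is attained.

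\subsection{The exceptional Lie algebras.}
To our knowledge, $d(V)$ has not been determined for the smallest representations of $F_4$, $E_6$, $E_7$ and $E_8$. Lower bounds for classical algebras come from substituting matrix units in \eqref{eq:standard}, and no comparable substitution is evident here. Traces give only partial information: $\Tr s_m$ is a primitive cocycle, so it vanishes for $m\geq2h$, where $h$ is the Coxeter number. For $E_8$, traces can show at most that $d(V)\geq60$, while Theorem~\ref{thm:kostant} gives $d(V)\leq118$.

A related problem concerns the standard polynomials that do not vanish. Following Dzhumadil'daev \cite{Dzh}, we call $s_m$ an \emph{$m$-commutator} for $V$ if $m\geq2$ and the values of $s_m$ on $\pi(\fg)$ lie in $\pi(\fg)$ and are not all zero. Thus $s_2$ is always a $2$-commutator. Lebedev and Leites \cite[\S1.6]{LL} discuss these operations for the classical algebras, and report Dzhumadil'daev's discovery of a $10$-commutator for the $7$-dimensional representation of $G_2$. They observe that, for $\mathfrak{sl}_n$ and $G_2$, the degrees that occur are twice the exponents. They then ask which degrees occur for the exceptional algebras in their modules of least dimension \cite[Problem~1.6.1]{LL}.

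We solve both problems for the smallest representations of all five exceptional Lie algebras.

\section{Main results}\label{sec:main}

We first state the results on $d(V)$ and on $m$-commutators, which are proved in Sections~\ref{sec:degree} and~\ref{sec:commutators}. Both depend on a restriction formula, which is stated last and proved in Section~\ref{sec:forms}. Throughout, $G$ is the simply connected group with Lie algebra $\fg$, $T$ is the maximal torus with Lie algebra $\fh$, and $W$ is the Weyl group. We set $\ell=\dim\fh$ and $r=|\Phi^+|$.

\subsection{The least standard identity}
The weight $\lambda$ is \emph{minuscule} if $\langle\lambda,\alpha^\vee\rangle\leq1$ for every root $\alpha$. It is \emph{quasi-minuscule} if it is the highest short root, where all roots count as short in the simply laced case. In both cases the non-zero weights of $V_\lambda$ form the single orbit $W\lambda$. The smallest non-trivial representation of any simple Lie algebra is of one of these two kinds. Define
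\begin{equation}\label{eq:N-def}
N(\lambda):=\#\{\alpha\in\Phi^+:\langle\lambda,\alpha^\vee\rangle\neq0\},
\end{equation}
which is the dimension of the closed $G$-orbit in $\mathbb P(V_\lambda)$.

\begin{theorem}\label{thm:degree}
If $\lambda$ is minuscule or quasi-minuscule, then
\begin{equation}\label{eq:degree}
d(V_\lambda)=2N(\lambda)+2.
\end{equation}
In particular, the smallest representations of the exceptional Lie algebras have the following degrees:
\begin{equation*}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
\fg&G_2&F_4&E_6&E_7&E_8\\ \hline
\dim V_\lambda&7&26&27&56&248\\
\tau(\lambda)&6&16&16&27&58\\
N(\lambda)&5&15&16&27&57\\
d(V_\lambda)&12&32&34&56&116
\end{array}
\end{equation*}
\end{theorem}

For the defining representations of $\mathfrak{sl}_n$ and $\mathfrak{so}_n$, the closed orbit is a projective space or a quadric, and \eqref{eq:degree} recovers the degrees $2n$ and $2n-2$. The adjoint representation of a simply laced algebra is quasi-minuscule, with $N(\lambda)=2h-3$. Hence such an algebra satisfies the standard Lie identity
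\begin{equation*}
\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,[x_{\sigma(1)},[x_{\sigma(2)},\ldots,[x_{\sigma(m)},y]\ldots]]=0
\end{equation*}
if and only if $m\geq4h-4$. For $E_6$, $E_7$ and $E_8$ these thresholds are $44$, $68$ and $116$.

The upper bound in the quasi-minuscule case comes from an improvement of Theorem~\ref{thm:kostant} that holds for every non-minuscule weight.

\begin{theorem}\label{thm:sharpness}
Let $\lambda$ be a non-zero dominant weight. If $\lambda$ is not minuscule, then $d(V_\lambda)\leq2\tau(\lambda)$. Consequently, equality holds in Theorem~\ref{thm:kostant} if and only if $\lambda$ is minuscule.
\end{theorem}

\subsection{Higher commutators}
The next theorem answers the question of Lebedev and Leites. It shows that the pattern of doubled exponents fails for each of $F_4$, $E_6$, $E_7$ and $E_8$.

\begin{theorem}\label{thm:commutators}
Let $V$ be a non-trivial representation of least dimension of an exceptional simple Lie algebra $\fg$, and let $m\geq3$. Then $s_m$ is an $m$-commutator for $V$ if and only if $\fg$ has type $G_2$ and $m=10$.
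\end{theorem}

The case of $G_2$ is due to Dzhumadil'daev \cite[\S1.6]{LL}. We include it because it follows from the same argument.

\subsection{A restriction formula}
Let $\Lambda=\bigwedge\fg^*$, and let $\Omega(\fg)=\CC[\fg]\otimes\Lambda$ be the algebra of polynomial differential forms on $\fg$. A $j$-form has \emph{bidegree} $(k,j)$ if its coefficients are homogeneous of degree $k$. Choose a basis $(x_a)$ of $\fg$ with dual basis $(\xi_a)$ of $\Lambda^1$, and set
\begin{equation}\label{eq:A-def}
A:=\sum_{a<b}\xi_a\xi_b\otimes[x_a,x_b]\in\Lambda^2\otimes\fg.
\end{equation}
The coordinates of $A$ commute, so any polynomial on $\fg$ may be evaluated at $A$. This defines a $G$-equivariant algebra homomorphism
\begin{equation}\label{eq:ev-def}
\ev:\Omega(\fg)\longrightarrow\Lambda,\qquad u\otimes\psi\longmapsto u(A)\,\psi,
\end{equation}
which sends bidegree $(k,j)$ to degree $2k+j$. In particular, bidegree $(r,\ell)$ is sent to the top degree $\dim\fg$.

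Put $\Delta=\prod_{\alpha\in\Phi^+}\alpha$, and fix a non-zero $\upsilon\in\bigwedge^\ell\fh^*$. If $\Xi\in\Omega(\fg)^G$ has bidegree $(r,\ell)$, then its pull-back to $\fh$ is $\upsilon$ times a $W$-alternating polynomial of degree $r$. Such a polynomial is a constant multiple of $\Delta$, so
\begin{equation}\label{eq:kappa-def}
\Xi|_\fh=\kappa(\Xi)\,\Delta\upsilon,\qquad\kappa(\Xi)\in\CC.
\end{equation}

\begin{theorem}\label{thm:restriction}
There is a non-zero element $\mathrm{vol}\in\Lambda^{\dim\fg}$ such that
\begin{equation*}
\ev(\Xi)=\kappa(\Xi)\,\mathrm{vol}
\end{equation*}
for every $\Xi\in\Omega(\fg)^G$ of bidegree $(r,\ell)$.
\end{theorem}

\section{Equivariant forms and the exterior algebra}\label{sec:forms}

This section expresses the standard polynomials through the map $\ev$, recalls Kostant's theorem on covariants, and proves Theorem~\ref{thm:restriction}.

\subsection{Standard polynomials as forms}
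We apply $\ev$ entrywise to forms with values in $\End V$. The linear map $\pi$ is such a form, of bidegree $(1,0)$, and its differential is $d\pi=\sum_a\xi_a\otimes\pi(x_a)$. Expanding a power of $d\pi$ in the algebra $\Lambda\otimes\End V$ gives
\begin{equation}\label{eq:Sm-def}
S_m:=(d\pi)^m=\sum_{a_1<\cdots<a_m}\xi_{a_1}\cdots\xi_{a_m}\otimes s_m(\pi(x_{a_1}),\ldots,\pi(x_{a_m})).
\end{equation}
Thus $S_m=0$ if and only if $m\geq d(V)$. Similarly, $s_m$ is an $m$-commutator if and only if $S_m$ is a non-zero element of $\Lambda\otimes\pi(\fg)$. As $S_2=\pi(A)=\ev(\pi)$, we have
\begin{equation}\label{eq:Sm-ev}
S_{2k+j}=\ev\bigl(\pi^k(d\pi)^j\bigr),\qquad k\geq0,\quad j\in\{0,1\}.
\end{equation}

Let $I=\CC[\fg]^G$, identified with $\CC[\fh]^W$ by restriction, and let $I_+$ be its ideal of polynomials without constant term. The coordinates of $A$ are coboundaries in the Chevalley--Eilenberg complex of $\fg$. For $u\in I_+$, the element $u(A)$ is therefore an invariant coboundary, and invariant coboundaries are zero. This gives the classical relation
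\begin{equation}\label{eq:invariants-vanish}
\ev(I_+)=0.
\end{equation}

\subsection{Covariants}
For a finite-dimensional $G$-module $F$, let $\Cov(F)=(\CC[\fg]\otimes F)^G$ be the module of equivariant polynomial maps $\fg\to F$. An element of $\fg$ is \emph{regular} if its centraliser has dimension $\ell$. The non-regular elements form a subvariety of codimension three.

\begin{theorem}[Kostant \cite{Ko63}]\label{thm:covariants}
The graded $I$-module $\Cov(F)$ is free of rank $\dim F^T$. For every regular $x\in\fg$, the values at $x$ of an $I$-basis form a basis of $F^{G_x}$. The degrees of a homogeneous $I$-basis of $\Cov(\fg)$ are the exponents of $\fg$.
\end{theorem}

Let $e$ be the sum of a set of simple root vectors, and let $\rho^\vee$ be half the sum of the positive coroots, so that $[\rho^\vee,e]=e$. The element $e$ is regular, and $I_+$ vanishes at $e$. Evaluation at $e$ therefore gives an isomorphism
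\begin{equation}\label{eq:fibre}
\Cov(F)/I_+\Cov(F)\xrightarrow{\ \sim\ }F^{G_e}.
\end{equation}
It takes covariants of degree $k$ to eigenvectors of $\rho^\vee$ with eigenvalue $k$.

We mainly use $F=\End V$, and write $\mathcal C=\Cov(\End V)$. The group $G_e$ is the product of its identity component and the centre of $G$, and the centre acts trivially on $\End V$. Hence \eqref{eq:fibre} becomes an isomorphism of graded algebras
\begin{equation}\label{eq:E-def}
\mathcal C/I_+\mathcal C\cong E:=\End_{\fg_e}(V),\qquad\dim E=\sum_\mu(\dim V^\mu)^2.
\end{equation}
Here $\fg_e$ is the centraliser of $e$, and $V^\mu$ is the $\mu$-weight space. Note that $\pi(e)^{\tau(\lambda)+1}=0$ gives $\pi^{\tau(\lambda)+1}\in I_+\mathcal C$. Together with \eqref{eq:Sm-ev} and \eqref{eq:invariants-vanish}, this is Kostant's argument for Theorem~\ref{thm:kostant}.

\subsection{Restriction to a Cartan subalgebra}

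\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
We write $\ev(\Xi)$ as an integral whose integrand is invariant under conjugation. Let $K\subset G$ be a compact real form whose Lie algebra $\fk$ meets $\fh$ in a real form $\mathfrak t$ of $\fh$. Let $(\cdot,\cdot)$ be the negative of the Killing form, and let $\gamma$ be the corresponding standard Gaussian measure on $\fk$.

For a homogeneous polynomial $u$ of degree $r$ and $z\in\fk$, completing the square gives
\begin{equation*}
\int_\fk u(y)\exp\bigl((y,z)\bigr)\,d\gamma(y)=\exp\bigl(\tfrac12(z,z)\bigr)\int_\fk u(y+z)\,d\gamma(y).
\end{equation*}
The integral on the right is a polynomial in $z$ whose part of degree $r$ is $u(z)$. Comparing the terms of degree $r$, we obtain the polynomial congruence
\begin{equation*}
\frac1{r!}\int_\fk u(y)\,(y,z)^r\,d\gamma(y)\equiv u(z)\pmod{(z,z)}.
\end{equation*}
We substitute $z=A$, noting that $(A,A)=0$ by \eqref{eq:invariants-vanish}. Applying the result to each coefficient of $\Xi$ gives
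\begin{equation}\label{eq:gaussian}
\ev(\Xi)=\int_\fk Q(y)\,d\gamma(y),\qquad Q(y):=\frac{(y,A)^r}{r!}\,\Xi(y)\in\Lambda^{\dim\fg}.
\end{equation}
The function $Q$ is $K$-invariant, because $A$ and $\Xi$ are invariant and $K$ acts trivially on $\Lambda^{\dim\fg}$.

It remains to compute $Q$ on $\mathfrak t$. The element $(y,A)\in\Lambda^2$ is the alternating form $(x,x')\mapsto([y,x],x')$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and let $\epsilon_\alpha\in\fg^*$ be the corresponding coordinates. For $y\in\mathfrak t$,
\begin{equation*}
(y,A)=\sum_{\alpha\in\Phi^+}\alpha(y)\,\epsilon_\alpha\epsilon_{-\alpha},\qquad
\frac{(y,A)^r}{r!}=\Delta(y)\prod_{\alpha\in\Phi^+}\epsilon_\alpha\epsilon_{-\alpha}.
\end{equation*}
The last product annihilates every term of $\Xi(y)$ that contains a root coordinate. As the roots are purely imaginary on $\mathfrak t$, \eqref{eq:kappa-def} gives
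\begin{equation*}
Q(y)=\kappa(\Xi)\,(-1)^r|\Delta(y)|^2\Bigl(\prod_{\alpha\in\Phi^+}\epsilon_\alpha\epsilon_{-\alpha}\Bigr)\upsilon,\qquad y\in\mathfrak t.
\end{equation*}
Every element of $\fk$ is conjugate to an element of $\mathfrak t$. The $K$-invariant extension of $|\Delta|^2$ to $\fk$ is positive almost everywhere, so its integral is a positive constant independent of $\Xi$. The theorem now follows from \eqref{eq:gaussian}.
\end{proof}

\subsubsection{Related literature}
The encoding \eqref{eq:Sm-def} by anticommuting variables goes back to Rosset \cite{Rosset}; see also Procesi \cite{Pro}. Itoh \cite{Itoh} and Dolce \cite{Dolce} use it for other classical spaces of matrices. The restriction of $\ev$ to $\CC[\fg]$ underlies Chevalley's transgression and \cite{Ko81}. De Concini, Papi and Procesi \cite{DPP} use transgression to reduce pairings of $\fg$-valued covariants in $\Lambda$ to a calculation on $\fh$. The coefficients of $(y,A)^r$ are studied by Kostant and Wallach; see \cite{Ko13}.

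\section{The least standard identity}\label{sec:degree}

To show that an element of $\Lambda\otimes\End V$ is non-zero, we multiply it by an element of complementary degree and apply Theorem~\ref{thm:restriction} to the trace. The complementary element is first constructed on $\fh$ and then extended to $\fg$. In Subsections~\ref{subsec:extension} and~\ref{subsec:nonvanishing}, the weight $\lambda$ is minuscule or quasi-minuscule.

\subsection{Extending forms from a Cartan subalgebra}\label{subsec:extension}
Let $\omega\in(\Omega(\fg)\otimes\End V)^G$. Since $T$ fixes $\fh$ pointwise, the pull-back $\omega|_\fh$ takes values in $(\End V)^T$ and so preserves each weight space. For $\mu\in W\lambda$ the space $V^\mu$ is a line, on which $\omega|_\fh$ acts by a scalar form $\omega_\mu\in\Omega(\fh)$. Equivariance gives
\begin{equation}\label{eq:entries}
\omega_{w\mu}=w\cdot\omega_\mu,\qquad w\in W.
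\end{equation}
In particular, $\omega_\lambda$ is invariant under the stabiliser $W_\lambda$. The map $\omega\mapsto\omega_\lambda$ is a homomorphism of $I$-algebras that preserves bidegree and commutes with $d$.

Let $U_1,\ldots,U_p$ and $U_1^*,\ldots,U_p^*$ be homogeneous $I$-bases of $\Cov(V)$ and $\Cov(V^*)$, where $p=\dim V^0$. In the minuscule case $p=0$. In the quasi-minuscule case $V\cong V^*$, so we may assume that $U_i$ and $U_i^*$ have the same degree $g_i$.

\begin{lemma}\label{lem:extension}
Every element of $\Omega(\fh)^{W_\lambda}$ equals $\omega_\lambda$ for some $\omega\in(\Omega(\fg)\otimes\End V)^G$. Moreover, if $M\in\mathcal C$ and $M_\lambda=0$, then $M$ is an $I$-linear combination of the covariants $U_i\otimes U_j^*$.
\end{lemma}

\begin{proof}
We begin with the second assertion. If $M_\lambda=0$, then \eqref{eq:entries} shows that $M(y)\in V^T\otimes(V^*)^T$ for $y\in\fh$. By Theorem~\ref{thm:covariants}, the tensors $U_i(x)\otimes U_j^*(x)$ are linearly independent at every regular $x$, and they span $V^T\otimes(V^*)^T$ when $x\in\fh$ is regular. Thus $M(x)$ lies in their span for all regular semisimple $x$, and by continuity for all regular $x$. The coefficients are invariant regular functions on the set of regular elements. The complement of this set has codimension three, so the coefficients extend to elements of $I$.

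We next count dimensions. A formula of Gupta \cite{Gupta}, in the form given in \cite[Theorem~4.1]{Pan}, expresses the Hilbert series of $\mathcal C$ as
\begin{equation*}
\Hilb(\mathcal C)=\sum_\nu m_\lambda^\nu(q)^2\,\Hilb\bigl(\CC[\fh]^{W_\nu}\bigr).
\end{equation*}
Here $\nu$ runs over the dominant weights of $V$, and $m_\lambda^\nu(q)$ is Lusztig's $q$-analogue of weight multiplicity. It satisfies $m_\lambda^\lambda(q)=1$ and $m_\lambda^0(q)=\sum_iq^{g_i}$. In our case this gives
\begin{equation*}
\Hilb(\mathcal C)=\Hilb\bigl(\CC[\fh]^{W_\lambda}\bigr)+\sum_{i,j=1}^pq^{g_i+g_j}\,\Hilb(I).
\end{equation*}
By the first paragraph, the second term bounds the Hilbert series of the kernel of $M\mapsto M_\lambda$ coefficientwise. Hence $\mathcal C$ maps onto $\CC[\fh]^{W_\lambda}$.

Finally, $W_\lambda$ is a reflection group. By Solomon's theorem \cite{Sol}, the algebra $\Omega(\fh)^{W_\lambda}$ is generated by the elements of $\CC[\fh]^{W_\lambda}$ and their differentials. This proves the first assertion.
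\end{proof}

\subsection{A non-vanishing criterion}\label{subsec:nonvanishing}
Let $H=\CC[\fh]/I_+\CC[\fh]$ be the coinvariant algebra of $W$. It satisfies Poincar\'e duality, with top component $\CC\Delta$. Consequently
\begin{equation*}
\overline\Omega:=\Omega(\fh)/I_+\Omega(\fh)=H\otimes\textstyle\bigwedge\fh^*
\end{equation*}
also satisfies Poincar\'e duality, and its top component is spanned by the $W$-invariant form $\Delta\upsilon$.

\begin{proposition}\label{prop:criterion}
Let $\omega\in(\Omega(\fg)\otimes\End V)^G$ have bidegree $(k,j)$, and suppose that $\omega|_\fh$ acts as zero on $V^0$. If $\ev(\omega)=0$, then $\omega_\mu=0$ in $\overline\Omega$ for every $\mu\in W\lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:entries}, it is enough to treat $\mu=\lambda$. Suppose that $\omega_\lambda\neq0$ in $\overline\Omega$. Poincar\'e duality gives a form $\eta\in\Omega(\fh)$ of bidegree $(r-k,\ell-j)$ with $\omega_\lambda\eta=\Delta\upsilon$ in $\overline\Omega$. Both $\omega_\lambda$ and $\Delta\upsilon$ are $W_\lambda$-invariant, so we may replace $\eta$ by its average over $W_\lambda$. By Lemma~\ref{lem:extension}, $\eta=\Psi_\lambda$ for an equivariant $\End V$-valued form $\Psi$ of the same bidegree.

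The form $\Xi=\Tr(\omega\Psi)$ is invariant and has bidegree $(r,\ell)$. The zero weight space does not contribute to its pull-back, so
\begin{equation*}
\Xi|_\fh=\sum_{w\in W/W_\lambda}w\cdot(\omega_\lambda\eta).
\end{equation*}
Each summand equals $\Delta\upsilon$ in $\overline\Omega$, and therefore $\kappa(\Xi)=|W\lambda|$. Theorem~\ref{thm:restriction} now gives $\Tr\bigl(\ev(\omega)\ev(\Psi)\bigr)=\ev(\Xi)\neq0$, which contradicts $\ev(\omega)=0$.
\end{proof}

We will combine this criterion with the standard fact that
\begin{equation}\label{eq:lambda-power}
\lambda^k\neq0\ \text{ in }H,\qquad0\leq k\leq N(\lambda).
\end{equation}
To check it, let $\CC[\fh]$ act on $\CC[\fh^*]$ by differentiation. The ideal $I_+\CC[\fh]$ annihilates $\prod_{\alpha\in\Phi^+}\alpha^\vee$, since there is no non-zero alternating polynomial of smaller degree. Exactly $N(\lambda)$ factors of this product vary in the direction $\lambda$, so its derivative of order $N(\lambda)$ in that direction is non-zero.

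\subsection{An improvement of Kostant's bound}
We now allow $\lambda$ to be any non-zero dominant weight, and write $\tau=\tau(\lambda)$. Let $\mathcal A=\ev(\CC[\fg])\subset\Lambda$. By \eqref{eq:invariants-vanish} and \eqref{eq:E-def}, the map $\ev$ induces an algebra homomorphism
\begin{equation*}
E\longrightarrow(\mathcal A\otimes\End V)^G,\qquad\pi(e)^k\longmapsto S_{2k}.
\end{equation*}
Its kernel $\mathcal J$ is a graded two-sided ideal of $E$.

\begin{lemma}\label{lem:kernel}
If $\lambda$ is not minuscule, then $\mathcal J\neq0$.
\end{lemma}

\begin{proof}
The Clifford algebra of $\fg$ is filtered, with associated graded algebra $\Lambda$. The adjoint action embeds $\fg$ in it as a space of quadratic elements, and the symbol of $y\in\fg$ is a fixed non-zero multiple of $(y,A)$. Kostant \cite{Ko97} proved that the subalgebra $R$ generated by these elements is $G$-equivariantly isomorphic to $\End V_\rho$, where $\rho$ is half the sum of the positive roots. The associated graded algebra of $R$ is a subalgebra of $\Lambda$ containing every $(y,A)$, so it contains $\mathcal A$. Thus $\mathcal A$ is isomorphic to a $G$-submodule of $\End V_\rho$.

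Every constituent of $V_\rho\otimes V$ has the form $V_{\rho+\mu}$ with $\rho+\mu$ dominant, and it occurs at most $\dim V^\mu$ times. It follows that
\begin{equation}\label{eq:count}
\dim(\mathcal A\otimes\End V)^G\leq\dim\End_G(V_\rho\otimes V)\leq\sum_{\mu:\ \rho+\mu\text{ dominant}}(\dim V^\mu)^2.
\end{equation}
As $\lambda$ is not minuscule, there is a root $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\geq2$. Choose $w\in W$ such that $-w\alpha$ is a simple root $\beta$. Then $\langle\rho+w\lambda,\beta^\vee\rangle\leq-1$, so the weight $w\lambda$ is missing from the last sum in \eqref{eq:count}. By \eqref{eq:E-def}, this sum is less than $\dim E$.
\end{proof}

To identify an element of $\mathcal J$, we use a cyclicity theorem for the shift of argument subalgebra. We state it with the roles of the positive and negative roots interchanged.

\begin{theorem}[Feigin--Frenkel--Rybnikov \cite{FFR}, Theorem~B and Corollary~2]\label{thm:FFR}
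There is a commutative subalgebra of $U(\fg)$ containing $\fg_e$ over which every finite-dimensional irreducible $\fg$-module is generated by its lowest weight vector.
\end{theorem}

\begin{lemma}\label{lem:socle}
Every non-zero graded two-sided ideal of $E$ contains $\pi(e)^\tau$.
\end{lemma}

\begin{proof}
Let $v_-\in V$ and $v^*\in V^*$ be lowest weight vectors. The subalgebra in Theorem~\ref{thm:FFR} commutes with $\fg_e$, so it acts on $V$ through $E$, and on $V^*$ through the transposes of elements of $E$. Hence
\begin{equation*}
\{bv_-:b\in E\}=V,\qquad\{v^*\circ c:c\in E\}=V^*.
\end{equation*}
Given a non-zero element $a$ of the ideal, we may therefore choose $b,c\in E$ with $v^*(cab\,v_-)\neq0$.

The largest and smallest eigenvalues of $\rho^\vee$ on $V$ are $\pm\tau/2$, with eigenspaces $V^\lambda$ and $\CC v_-$. The functional $v^*$ vanishes on every weight space except $V^\lambda$. Thus the component of $cab$ of degree $\tau$ is non-zero, and it belongs to the ideal because the ideal is graded. The part of $\End V$ of degree $\tau$ is one-dimensional, and is spanned by $\pi(e)^\tau$.
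\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:sharpness}]
If $\lambda$ is not minuscule, Lemmas~\ref{lem:kernel} and~\ref{lem:socle} give $\pi(e)^\tau\in\mathcal J$. Thus $S_{2\tau}=0$, which is the first assertion of Theorem~\ref{thm:sharpness}.

Now put $N=N(\lambda)$. If $\lambda$ is minuscule, then $\tau=N$, and Theorem~\ref{thm:kostant} gives $S_{2N+2}=0$. If $\lambda$ is quasi-minuscule, then $\langle\lambda,\lambda^\vee\rangle=2$, while $\langle\lambda,\alpha^\vee\rangle\in\{0,1\}$ for every other positive root $\alpha$. Hence $\tau=N+1$, and the preceding paragraph again gives $S_{2N+2}=0$.

For the lower bound in both cases, take $\omega=\pi^Nd\pi$. Its pull-back to $\fh$ acts as zero on $V^0$, and $\omega_\lambda=\lambda^Nd\lambda$ is non-zero in $\overline\Omega$ by \eqref{eq:lambda-power}. Proposition~\ref{prop:criterion} and \eqref{eq:Sm-ev} give $S_{2N+1}\neq0$. This proves \eqref{eq:degree}, and with it the second assertion of Theorem~\ref{thm:sharpness}.

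For the five representations in the table, the roots orthogonal to $\lambda$ form systems of types $A_1$, $B_3$, $D_5$, $E_6$ and $E_7$. The values of $N$ are therefore $6-1$, $24-9$, $36-20$, $63-36$ and $120-63$.
\end{proof}

\begin{remark}
We do not determine $d(V_\lambda)$ for general $\lambda$. When $V_\lambda$ has several orbits of non-zero weights, each of them contributes to the trace in Proposition~\ref{prop:criterion}, and the contributions may cancel.
\end{remark}

\subsubsection{Related literature}
The algebra $\mathcal C$ is Kirillov's classical family algebra \cite{Kir}. For minuscule $\lambda$, the isomorphism $\mathcal C\cong\CC[\fh]^{W_\lambda}$ contained in Lemma~\ref{lem:extension} is due to Panyushev \cite{Pan}, who also gives a proof by Hilbert series. He shows there that $E$ has a one-dimensional socle when all weight multiplicities are one, which is a special case of Lemma~\ref{lem:socle}.

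\section{Higher commutators}\label{sec:commutators}

In this section, we apply Proposition~\ref{prop:criterion} to the difference between $S_m$ and its projection onto $\pi(\fg)$. The one further input is Dynkin's classification of the subalgebras containing a principal $\mathfrak{sl}_2$. Let $\mathfrak s\subset\fg$ be the principal $\mathfrak{sl}_2$ that contains $e$ and $\rho^\vee$.

\begin{theorem}[Dynkin \cite{Dyn}; see also \cite{FG}]\label{thm:dynkin}
If $\fg$ has type $F_4$, $E_7$ or $E_8$, then $\mathfrak s$ is a maximal subalgebra of $\fg$. If $\fg$ has type $E_6$, then any subalgebra strictly between $\mathfrak s$ and $\fg$ has type $F_4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:commutators}]
Suppose that $s_m$ is an $m$-commutator, and write $m=2k+j$ with $j\in\{0,1\}$. As $m\geq3$ and $S_m\neq0$, Theorem~\ref{thm:degree} gives $1\leq k\leq N(\lambda)$. Choose a $G$-equivariant linear map $P:\End V\to\fg$ with $P\circ\pi=\mathrm{id}$, and set
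\begin{equation*}
Y:=P\bigl(\pi^k(d\pi)^j\bigr),\qquad\omega:=\pi^k(d\pi)^j-\pi(Y).
\end{equation*}
Since $S_m$ is a non-zero element of $\Lambda\otimes\pi(\fg)$, \eqref{eq:Sm-ev} gives
\begin{equation}\label{eq:closed}
\ev(\omega)=0,\qquad\ev(Y)\neq0.
\end{equation}
The pull-back of $Y$ to $\fh$ takes values in $\fg^T=\fh$, so $\omega|_\fh$ acts as zero on $V^0$. By Proposition~\ref{prop:criterion},
\begin{equation}\label{eq:linear}
\mu^k(d\mu)^j=\mu(Y|_\fh)\ \text{ in }\overline\Omega,\qquad\mu\in W\lambda.
\end{equation}
The right-hand side is linear in $\mu$. We treat the two parities of $m$ separately.

\medskip\noindent\emph{Odd degrees.}
Let $j=1$. Partition $W\lambda$ into blocks according to the class of $\mu^k$ in $H$. The group $W$ permutes these blocks transitively. Suppose that $\mu_1,\ldots,\mu_n\in W\lambda$ form a minimal linearly dependent set, with $\sum_ic_i\mu_i=0$ and every $c_i\neq0$. Then \eqref{eq:linear} gives
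\begin{equation*}
0=\sum_{i=1}^nc_i\,\mu_i^k\,d\mu_i=\sum_{i=2}^nc_i\,(\mu_i^k-\mu_1^k)\,d\mu_i\quad\text{in }H\otimes\fh^*.
\end{equation*}
As $\mu_2,\ldots,\mu_n$ are linearly independent, all the $\mu_i$ lie in one block. It follows that $\fh^*$ is the direct sum of the spans of the blocks.

If there is more than one block, some reflection $s\in W$ moves a block. The span $L$ of that block satisfies $L\cap sL=0$, so the rank-one map $1-s$ is injective on $L$. Thus every block spans a line, and $|W\lambda|\leq2\ell$. This is false in all five cases, where $|W\lambda|$ equals $6$, $24$, $27$, $56$ and $240$.

Hence there is a single block, and the class of $\lambda^k$ in $H$ is $W$-invariant. An invariant class of positive degree in $H$ is zero, which contradicts \eqref{eq:lambda-power}.

\medskip\noindent\emph{Even degrees.}
Let $j=0$, so that $k\geq2$ and $Y\in\Cov(\fg)$. By \eqref{eq:closed} and \eqref{eq:invariants-vanish}, we have $Y\notin I_+\Cov(\fg)$. Theorem~\ref{thm:covariants} and \eqref{eq:fibre} then show that $k$ is an exponent of $\fg$, and that $y:=Y(e)$ is a non-zero element of $\fg$ with $[\rho^\vee,y]=ky$. For $G_2$ this forces $k=5$ and $m=10$. We may therefore assume that $\fg$ has type $F_4$, $E_6$, $E_7$ or $E_8$.

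By \eqref{eq:linear} and averaging over $W_\lambda$, the polynomial $\omega_\lambda$ belongs to $I_+\CC[\fh]^{W_\lambda}$. Lemma~\ref{lem:extension} shows that, modulo $I_+\mathcal C$, the covariant $\omega$ is a linear combination of those $U_a\otimes U_b^*$ for which $g_a+g_b=k$. We claim that there are no such terms.

For $E_6$ and $E_7$ this holds because $V$ is minuscule. For $E_8$ the $g_a$ are the exponents of $\fg$, which are odd. For $F_4$, the restriction of $V$ to $\mathfrak s$ has constituents of dimensions $9$ and $17$. Each $U_a(e)$ is a highest weight vector for $\mathfrak s$, so $g_a\in\{4,8\}$. In the last two cases $g_a+g_b$ is even, whereas the exponent $k$ is odd. This proves the claim. Thus $\omega\in I_+\mathcal C$, and evaluation at $e$ gives
\begin{equation}\label{eq:power-in-g}
\pi(y)=\pi(e)^k.
\end{equation}

Let $V'\subset V$ be the $\mathfrak s$-submodule generated by $V^\lambda$. Its dimension is $\tau(\lambda)+1$, which equals $17$, $17$, $28$ and $59$ for $F_4$, $E_6$, $E_7$ and $E_8$. By \eqref{eq:power-in-g}, the stabiliser of $V'$ in $\fg$ contains $y$ as well as $\mathfrak s$, and $y\notin\mathfrak s$ because $k\geq2$. The stabiliser is a proper subalgebra, since $V$ is irreducible and $V'\neq V$. By Theorem~\ref{thm:dynkin}, the algebra $\fg$ has type $E_6$ and the stabiliser has type $F_4$. But $F_4$ has no non-trivial representation of dimension $17$, which is a contradiction.

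\medskip\noindent\emph{The $10$-commutator of $G_2$.}
It remains to prove the converse. For $G_2$ we have $\dim V=\tau(\lambda)+1$, so $\pi(e)$ is a single Jordan block and $E=\CC[\pi(e)]$. As $5$ is an exponent, there is a covariant $Y\in\Cov(\fg)$ of degree $5$ with $Y(e)\neq0$. The operator $\pi(Y(e))$ is a non-zero element of $E$ of degree $5$, and after rescaling $Y$ it equals $\pi(e)^5$. By \eqref{eq:E-def}, $\pi^5-\pi(Y)\in I_+\mathcal C$. Hence $S_{10}=\pi(\ev(Y))$ lies in $\Lambda\otimes\pi(\fg)$. It is non-zero because $d(V)=12$.
\end{proof}

\end{document}
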